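\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{\kappa^{\sharp}}

\begin{document}
\title[Weighted Moser--Trudinger inequalities in the whole range]{Best exponents, maximizers and symmetry breaking for weighted Moser--Trudinger inequalities in the whole range of power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
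Let $N\ge2$ and $-\infty<s\le t<N$. We study the scaling invariant inequality
\[
\int_{\RN}\Phi_N(\alpha|u|^{N/(N-1)})\frac{dx}{|x|^t}\le C\Big(\int_{\RN}\frac{|u|^N}{|x|^s}dx\Big)^{\frac{N-t}{N-s}},\qquad \|\nabla u\|_{L^N(\RN)}\le1,
\]
where $\Phi_N(z)=\sum_{j\ge N-1}z^j/j!$, for functions with no symmetry. The method of Dong and Lu gives the best exponent when $t\ge0$ and maximizers when $s\ge0$. We settle both questions for all $s\le t<N$. The inequality holds if and only if $\alpha<\min\{N,N-t\}\,\omega_{N-1}^{1/(N-1)}$; for $t<0$ this bound is smaller than the one for radial functions. At the critical exponent we prove the sharp inequality with exact growth. The best constant is attained except when $s=t<0$. In that case it equals the best constant of the unweighted inequality and is never attained. For $s<t$ we show that one continuous surface, contained in $\{t<0\}$, separates the parameters for which every maximizer is radial from those for which none is.
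\end{abstract}
\maketitle

\section{Introduction and main results}

This article is about the scaling invariant Moser--Trudinger inequalities with two power weights. For all admissible weights, including those which grow at infinity, we determine when the inequalities hold and when they have maximizers. We also describe when the maximizers are radially symmetric.

Throughout, $N\ge2$, $N'=\frac N{N-1}$, and $\omega=\omega_{N-1}$ is the area of the unit sphere $\Sp\subset\RN$. We write $\|\cdot\|_N$ for the norm of $L^N(\RN)$ and put
\[
\alpha_N=N\omega^{\frac1{N-1}},\qquad \alpha_{N,t}=(N-t)\omega^{\frac1{N-1}},\qquad \Phi_N(z)=\sum_{j\ge N-1}\frac{z^j}{j!}.
\]
The starting point is Moser's sharp form \cite{Mo} of Trudinger's inequality \cite{Tr}.

\begin{known}\label{thA}
There is $c_0=c_0(N)$ such that $\int_\Omega e^{\alpha_N|u|^{N'}}dx\le c_0|\Omega|$ for every domain $\Omega\subset\RN$ of finite measure and every $u\in W^{1,N}_0(\Omega)$ with $\|\nabla u\|_N\le1$.
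\end{known}

A scaling invariant version on $\RN$ was found by Adachi and Tanaka \cite{AT}. To state its weighted forms, assume
\begin{equation}\label{range}
-\infty<s\le t<N,\qquad\text{and put}\quad \theta=\frac{N-t}{N-s}\in(0,1].
\end{equation}
Let $X_s$ be the space of $u\in W^{1,N}_{\rm loc}(\RN)$ such that $\nabla u\in L^N$ and $M_s(u):=\int_{\RN}|u|^N|x|^{-s}dx$ is finite. The two best constants are
\begin{align*}
\mu_{s,t,\alpha}&=\sup\ M_s(u)^{-\theta}\int_{\RN}\Phi_N(\alpha|u|^{N'})\frac{dx}{|x|^t},\\
\nu_{s,t,\alpha}&=\sup\ M_s(u)^{-\theta}\int_{\RN}e^{\alpha|u|^{N'}}|u|^N\frac{dx}{|x|^t},
\end{align*}
with the suprema over all $u\in X_s\setminus\{0\}$ such that $\|\nabla u\|_N\le1$. The radial problem was solved by Ishiwata, Nakamura and Wadade \cite{INW}.

\begin{known}\label{thB}
Assume \eqref{range}. The supremum defining $\mu_{s,t,\alpha}$, restricted to radial functions, is finite if and only if $\alpha<\alpha_{N,t}$, and it is then attained.
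\end{known}

Dong and Lu \cite{DL} introduced a quasiconformal change of variables in order to remove the symmetry assumption. Their argument proves the following.

\begin{known}\label{thC}
Assume \eqref{range} and $0<\alpha<\alpha_{N,t}$. If $t\ge0$, then $\mu_{s,t,\alpha}$ and $\nu_{s,t,\alpha}$ are finite. If $s\ge0$, they are attained.
\end{known}

In the arXiv version of \cite{DL} both conclusions are stated in the whole range \eqref{range}. However, the change of variables decreases the gradient norm only when the exponent of the weight being removed is nonnegative. This was observed by Nguyen and Takahashi \cite{NT}. For $0\le s\le t<N$ they proved that $\mu_{s,t,\alpha}$ blows up like $(\alpha_{N,t}-\alpha)^{-\theta}$, extending a theorem of Lam, Lu and Zhang \cite{LLZ}. For $s<0$ their results concern radial functions.

What, then, is true for negative exponents? We shall see that neither conclusion of Theorem \ref{thC} holds throughout \eqref{range}. The correct critical exponent is
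\[
\alpha^*=\alpha^*(t):=\min\{\alpha_N,\alpha_{N,t}\}.
\]

\begin{theorem}\label{th1}
Assume \eqref{range} and let $\alpha>0$. Each of $\mu_{s,t,\alpha}$ and $\nu_{s,t,\alpha}$ is finite if and only if $\alpha<\alpha^*$. For $\alpha^*/2\le\alpha<\alpha^*$, the quantities
\[
(\alpha^*-\alpha)^{\theta}\mu_{s,t,\alpha}\qquad\text{and}\qquad(\alpha^*-\alpha)^{N-1+\theta}\nu_{s,t,\alpha}
\]
lie between two positive constants depending only on $N,s,t$.
\end{theorem}

We deduce this from an inequality at $\alpha=\alpha^*$, in which any $L^q$ norm is allowed on the right.

\begin{theorem}\label{th2}
Assume \eqref{range}, let $q\ge1$ and put $p=\frac{q\theta}{N-1}$. There is $C=C(N,q,t)$ such that
\begin{equation}\label{exact}
\int_{\RN}\frac{|u|^qe^{\alpha^*|u|^{N'}}}{1+|u|^{q+p}}\frac{dx}{|x|^t}\le C\Big(\int_{\RN}\frac{|u|^q}{|x|^s}dx\Big)^{\theta}
\end{equation}
for all $u\in W^{1,N}_{\rm loc}(\RN)$ with $\|\nabla u\|_N\le1$. The inequality fails if $p$ is replaced by a smaller nonnegative number. If $\alpha^*$ is replaced by a larger number, it fails for every $p\ge0$.
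\end{theorem}

Inequalities with exact growth are due to Ibrahim, Masmoudi and Nakanishi \cite{IMN} and to Masmoudi and Sani \cite{MS}. Versions with singular weights can be found in \cite{LL2,LLZ2,FM}, and the main point of Theorem \ref{th2} is the range $t<0$.

Next we decide exactly when maximizers exist.

\begin{theorem}\label{th3}
Assume \eqref{range} and $0<\alpha<\alpha^*$.
\begin{enumerate}
\item[(i)] If $s<t$, or if $s=t\ge0$, then $\mu_{s,t,\alpha}$ and $\nu_{s,t,\alpha}$ are attained.
\item[(ii)] If $s=t<0$, then $\mu_{t,t,\alpha}=\mu_{0,0,\alpha}$ and $\nu_{t,t,\alpha}=\nu_{0,0,\alpha}$, and neither $\mu_{t,t,\alpha}$ nor $\nu_{t,t,\alpha}$ is attained.
\end{enumerate}
\end{theorem}

Part (ii) is the analogue of a theorem of Catrina and Wang \cite{CW} on the Caffarelli--Kohn--Nirenberg inequalities. Our proof rests on a weighted isoperimetric inequality with a remainder term.

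The maximizers of \cite{DL} are obtained by reduction to radial functions. Our last theorem describes when this reduction is legitimate. For $s<t$ we use the coordinates
\begin{equation}\label{coord}
\kappa=\frac N{N-t},\qquad\theta=\frac{N-t}{N-s},\qquad\beta=\frac{\alpha}{\alpha_{N,t}}.
\end{equation}
Thus $t<0$ means $\kappa<1$, and $\alpha<\alpha^*$ means $\beta<\min\{1,\kappa\}$.

\begin{theorem}\label{th4}
For each of the problems $\mu$ and $\nu$ there is a continuous function $\ks:(0,1)\times[0,1)\to[0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $s<t<N$ and $0<\alpha<\alpha^*$. If $\kappa>\ks(\theta,\beta)$, every maximizer is radial. If $\kappa=\ks(\theta,\beta)$, there is a radial maximizer. If $\kappa<\ks(\theta,\beta)$, no maximizer is radial.
\item[(ii)] We have $\ks(\theta,0)=0$. For $0<\beta<1$ we have $\beta<\ks(\theta,\beta)<1$, and $\ks(\theta,\beta)\to1$ as $\theta\to1$.
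\item[(iii)] There are $c,C>0$, depending on $N$ and $\theta$, such that $1-\ks(\theta,\beta)\le Ce^{-c/(1-\beta)}$.
\end{enumerate}
\end{theorem}

In particular, for every pair $s<t<0$, all maximizers are radial when $\alpha$ is small and none is radial when $\alpha$ is close to $\alpha_N$. For fixed $s<0$ and $\alpha<\alpha_N$, they remain radial when $t$ becomes slightly negative, although symmetrization no longer applies. For fixed $t<0$ and $0<\alpha<\alpha_N$, symmetry is broken when $s<t$ is close to $t$.

The existence of a single threshold follows from a scaling argument which Dolbeault, Esteban, Loss and Tarantello \cite{DELT} used for the Caffarelli--Kohn--Nirenberg inequalities. The harder assertions are that $\ks<1$ and that $\ks$ is continuous up to $\beta=0$. For these we argue by compactness and linearization, in the spirit of \cite{SW,LW,DELT}. The $N$-Laplacian degenerates at the origin and at infinity, and there we use nonlinear comparison instead. For symmetry breaking with an increasing weight on the disc, see \cite{CT}.

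We do not obtain a formula for $\ks$. We leave open whether it is monotone in $\beta$, and whether it coincides with the threshold of linear instability, as it does for the Caffarelli--Kohn--Nirenberg inequalities \cite{DEL,FLZ}.

Section 2 contains the isoperimetric inequality and the resulting rearrangement inequality. Theorems \ref{th1} and \ref{th2} are proved in Section 3, Theorem \ref{th3} in Section 4, and Theorem \ref{th4} in Section 5.

\section{Two lemmas}

We write $|E|_t=\int_E|x|^{-t}dx$ and $r=|x|$, and $B_R$ is the ball of radius $R$ about the origin. As above, $\kappa=N/(N-t)$. The Euclidean isoperimetric inequality reads $P(E)\ge c_N|E|^{1/N'}$ with $c_N=N^{1/N'}\omega^{1/N}$. For $t\le0$ and a set $E$ of locally finite perimeter, put
\[
P_t(E)=\int_{\partial^*E}|x|^{-t/N'}d\mathcal H^{N-1}.
\]

\begin{lemma}\label{iso}
Let $t<0$ and $\eps\ge0$. If $E\supset B_\eps$ has locally finite perimeter and $|E|_t<\infty$, then
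\begin{equation}\label{isoineq}
P_t(E)\ge c_N|E|_t^{1/N'}+\frac\omega N(1-\kappa^{N-1})\,\eps^{(N-1)/\kappa}.
\end{equation}
\end{lemma}

These weights are a borderline case of the problem studied in \cite{ABCMP}. They give the perimeter and volume of the metric $|x|^{-2t/N}dx^2$, a cone of nonpositive curvature. So the case $\eps=0$ is an instance of the Cartan--Hadamard isoperimetric inequality; see \cite{OA,ADNR} for recent general results. We need the remainder term, and we give a direct proof which does not use those results.

\begin{proof}
For almost every $R$ we have $P_t(E\cap B_R)\le P_t(E)+R^{-t/N'}\mathcal H^{N-1}(E\cap\partial B_R)$. The last term is integrable over $(1,\infty)$, because $|E|_t<\infty$. So we may assume that $E$ is bounded. Such a set is a limit, in volume and perimeter, of uniformly bounded polyhedra, obtained as superlevel sets of piecewise affine approximations of mollifications of $\mathbf 1_E$ (see \cite[Chapter 13]{Ma}). They eventually contain any given $B_{\eps'}$ with $\eps'<\eps$. The weighted quantities converge too, since the weights are continuous. Hence we may assume that $E$ is a bounded polyhedron.

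Let $m(r)\in[0,1]$ be the fraction of $\partial B_r$ which lies in $E$. Let $\omega I(m)$ be the measure of the boundary of a cap of area $\omega m$ in $\Sp$, with $I(0)=I(1)=0$. We use the standard inequality behind spherical symmetrization (see \cite{CPS}):
\begin{equation}\label{slice}
P_t(E)\ge\omega\int_0^\infty\sqrt{r^2m'(r)^2+I(m(r))^2}\;r^{N-2-t/N'}dr.
\end{equation}
To recall its proof, let $n_r$ and $n_T$ be the radial and tangential parts of the outer normal, and let $\Sigma_r=\partial E\cap\partial B_r$. On a polyhedron $n_T\ne0$ almost everywhere. By the divergence theorem and the coarea formula, $m$ is locally absolutely continuous and $\omega r^{N-1}m'=-\int_{\Sigma_r}n_r/|n_T|$. The area of $\partial E$ per unit radius is $\int_{\Sigma_r}(1+n_r^2/|n_T|^2)^{1/2}$. Now \eqref{slice} follows from Jensen's inequality and the isoperimetric inequality on the sphere. For a set whose slices are coaxial caps, with $m$ locally absolutely continuous, there is equality.

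Put $\rho=\kappa r^{1/\kappa}$ and $\sigma(\rho)=\kappa^{1-N}m(r)$. Then
\begin{gather*}
|E|_t=\omega\int_0^\infty\sigma\rho^{N-1}d\rho,\\
P_t(E)\ge\omega\int_0^\infty\sqrt{\rho^2\sigma'^2+\big(\kappa^{2-N}I(\kappa^{N-1}\sigma)\big)^2}\;\rho^{N-2}d\rho.
\end{gather*}
The function $I(m)^{N-1}/m^{N-2}$ is nonincreasing on $(0,1]$. This is clear for $N=2$. For $N\ge3$ it holds because $\sin^{N-1}\phi/\int_0^\phi\sin^{N-2}$ is the mean of the decreasing function $(N-1)\cos$ over $(0,\phi)$ with respect to the weight $\sin^{N-2}$. Since $\kappa<1$, it follows that
\begin{equation}\label{prof}
\kappa^{2-N}I(\kappa^{N-1}\sigma)\ge I(\sigma)\qquad\text{for }0\le\sigma\le1.
\end{equation}

Let $\rho_1$ be the largest radius at which $\sigma\ge1$, and let $\rho_1=0$ if there is none. Define $\sigma_1=1$ on $(0,\rho_1]$ and $\sigma_1=\sigma$ on $(\rho_1,\infty)$. Put $\sigma_2=(\sigma-1)_+$ and $V_i=\omega\int\sigma_i\rho^{N-1}d\rho$. Then $|E|_t\le V_1+V_2$. Split the above lower bound for $P_t(E)$ as $P'+P''$, where $P'$ is the integral over $(\rho_1,\infty)$.

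By \eqref{prof}, $P'$ is at least the Euclidean perimeter of the set whose slices are coaxial caps with fractions $\sigma_1(\rho)$. Hence $P'\ge c_NV_1^{1/N'}$. If $\rho_1=0$, then $V_2=0$ and $\eps=0$, and we are done.

Otherwise $\sigma_2$ vanishes on $[\rho_1,\infty)$, and an integration by parts gives
\begin{align*}
P''\ge-\omega\int_0^{\rho_1}\sigma_2'\rho^{N-1}d\rho
&=(N-1)\omega\int_0^{\rho_1}\sigma_2\rho^{N-2}d\rho\\
&=\frac{N-1}{\rho_1}V_2+(N-1)\omega\int_0^{\rho_1}\sigma_2\rho^{N-2}\Big(1-\frac\rho{\rho_1}\Big)d\rho.
\end{align*}
We have $\sigma_2=\kappa^{1-N}-1$ on $(0,\rho_0)$, where $\rho_0=\kappa\eps^{1/\kappa}\le\rho_1$. Replacing $\rho_1$ by $\rho_0$ in the last term shows that it is at least $\frac\omega N(\kappa^{1-N}-1)\rho_0^{N-1}$, which is the remainder in \eqref{isoineq}. Finally, $V_1\ge\omega\rho_1^N/N$ gives $(N-1)/\rho_1\ge\frac{c_N}{N'}V_1^{-1/N}$, and by concavity
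\[
c_NV_1^{1/N'}+\frac{c_N}{N'}V_1^{-1/N}V_2\ge c_N(V_1+V_2)^{1/N'}\ge c_N|E|_t^{1/N'}.\qedhere
\]
\end{proof}

We next record the change of variables of \cite{DL} as an identity. For $\eps>0$ put
\[
D_\eps(u)=\int_{\RN}\big(|\partial_ru|^2+\eps^2r^{-2}|\nabla_{\Sp}u|^2\big)^{N/2}dx,
\]
so that $D_1(u)=\|\nabla u\|_N^N$. For any $t<N$, let
\begin{equation}\label{change}
x=|y|^{\kappa-1}y,\qquad v(y)=\kappa^{-1/N'}u(x).
\end{equation}
This map is quasiconformal, so it preserves $W^{1,N}_{\rm loc}$. In polar coordinates it is just $\log|x|=\kappa\log|y|$, and therefore
\begin{equation}\label{ident}
|x|^{-t}dx=\kappa\,dy,\qquad D_\eps(u)=D_{\eps\kappa}(v).
\end{equation}

\begin{lemma}\label{PS}
Let $t<N$. Let $u\in W^{1,N}_{\rm loc}(\RN)$ satisfy $\nabla u\in L^N$ and $|\{|u|>\ell\}|_t<\infty$ for all $\ell>0$. Let $u^\star\ge0$ be the radial nonincreasing function with $|\{u^\star>\ell\}|=|\{|u|>\ell\}|_t$ for all $\ell>0$. Then $u^\star\in W^{1,N}_{\rm loc}(\RN)$ and
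\[
\|\nabla u^\star\|_N^N\le\max\{1,\kappa\}^{N-1}\|\nabla u\|_N^N.
\]
The inequality is strict if $t<0$ and $|u|\ge\ell_0>0$ in a neighborhood of the origin.
\end{lemma}

\begin{proof}
Let $t\ge0$, so that $\kappa\ge1$. Then $u^\star(y)=\kappa^{1/N'}v^*(\kappa^{-1/N}y)$, where $v^*$ is the Schwarz rearrangement of the function in \eqref{change}. The claim follows from the P\'olya--Szeg\H o inequality and $D_1(v)\le D_\kappa(v)=D_1(u)$.

For $t<0$ we follow the classical proof of that inequality. Write $u^\star(y)=f(\omega|y|^N/N)$. For $0<a<b$, the set $A=\{f(b)<|u|<f(a)\}$ satisfies $|A|_t\le b-a$. Lemma \ref{iso}, the coarea formula and H\"older's inequality give
\begin{align*}
c_Na^{1/N'}\big(f(a)-f(b)\big)&\le\int_{f(b)}^{f(a)}P_t(\{|u|>\ell\})\,d\ell=\int_A|\nabla u||x|^{-t/N'}dx\\
&\le(b-a)^{1/N'}\big(H(b)-H(a)\big)^{1/N},
\end{align*}
where $H(a)=\int_{\{|u|>f(a)\}}|\nabla u|^Ndx$ is nondecreasing. Hence $f$ is locally absolutely continuous, and $(c_Na^{1/N'}|f'|)^N\le H'$ almost everywhere. The integral of the left side over $(0,\infty)$ is $\|\nabla u^\star\|_N^N$, which proves the inequality.

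If $|u|\ge\ell_0$ on $B_\eps$, then wherever $f(a)<\ell_0$ we may add the positive remainder in \eqref{isoineq} to $c_Na^{1/N'}$. As $f$ decreases from a value at least $\ell_0$ to $0$, we have $f'\ne0$ on a subset of $\{f<\ell_0\}$ of positive measure. So the inequality is strict.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

Since $\alpha^*\max\{1,\kappa\}=\alpha_N$, Lemma \ref{PS} and Theorem \ref{thA} give
\begin{equation}\label{moser}
\int_{\{w>0\}}e^{\alpha^*w^{N'}}\frac{dx}{|x|^t}\le c_0|\{w>0\}|_t\qquad\text{if }w\ge0,\ \|\nabla w\|_N\le1.
\end{equation}
We apply this to three truncations of $u$. Passing from a local inequality to a global one by truncation is an idea of Lam and Lu \cite{LL1}. Cutting at a level which carries a fixed part of the energy comes from \cite{IMN,MS}.

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $u\ge0$ and $0<M:=\int u^q|x|^{-s}dx<\infty$. Put $C_t=1+\omega/(N-t)$. If $0\le f\le1$ and $R^{N-s}=\int f|x|^{-s}dx>0$, then
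\[
\int f\frac{dx}{|x|^t}\le|B_R|_t+R^{s-t}\int f\frac{dx}{|x|^s}=C_t\Big(\int f\frac{dx}{|x|^s}\Big)^\theta.
\]
Consequently
\begin{equation}\label{cheb}
\int_{\{u\le1\}}u^q\frac{dx}{|x|^t}\le C_tM^\theta,\qquad|\{u>\delta\}|_t\le C_t\delta^{-q\theta}M^\theta\quad(\delta>0).
\end{equation}
The first estimate takes care of the set $\{u\le1\}$. It remains to bound the integral of $u^{-p}e^{\alpha^*u^{N'}}|x|^{-t}$ over $\{u>1\}$. The function $E(b)=\int_{\{u<b\}}|\nabla u|^Ndx$ is continuous and nondecreasing. Let
\[
a=\inf\{b\ge1:E(b)\ge1/2\}\in[1,\infty].
\]

If $a>1$, let $\delta_0=1-2^{-1/N}$ and $w=2^{1/N}(\min\{u,a\}-\delta_0)_+$. Then $\|\nabla w\|_N\le1$, and $w\ge u$ on $\{1<u\le a\}$. By \eqref{moser} and \eqref{cheb},
\[
\int_{\{1<u\le a\}}e^{\alpha^*u^{N'}}\frac{dx}{|x|^t}\le c_0C_t\delta_0^{-q}M^\theta.
\]

Suppose now that $\{u>a\}$ has positive measure. Then $\eta:=E(a)\in[\frac12,1)$. By convexity,
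\[
u^{N'}\le\eta^{1-N'}a^{N'}+(1-\eta)^{1-N'}(u-a)^{N'}\qquad\text{on }\{u>a\}.
\]
Thus \eqref{moser} with $w=(1-\eta)^{-1/N}(u-a)_+$ gives
\[
\int_{\{u>a\}}e^{\alpha^*u^{N'}}\frac{dx}{|x|^t}\le c_0\exp\big(\alpha^*\eta^{1-N'}a^{N'}\big)\,|\{u>a\}|_t.
\]
Next take $\delta=\frac12a^{-1/(N-1)}$ and $w=\eta^{-1/N}(\min\{u,a\}-\delta)_+$ in \eqref{moser}. This gives
\[
\exp\big(\alpha^*\eta^{1-N'}(a-\delta)^{N'}\big)\,|\{u>a\}|_t\le c_0|\{u>\delta\}|_t\le c_0C_t2^qa^pM^\theta.
\]
Since $a^{N'}-(a-\delta)^{N'}\le N'a^{N'-1}\delta\le1$ and $\eta^{1-N'}\le2$, we conclude that
\[
\int_{\{u>a\}}u^{-p}e^{\alpha^*u^{N'}}\frac{dx}{|x|^t}\le c_0^2e^{2\alpha_N}2^qC_tM^\theta.
\]
This proves \eqref{exact}, with a constant of the form $C(N,q)C_t$.

For sharpness we use Moser's functions, centered at $x_0=0$ if $t\ge0$ and at a point with $|x_0|=2$ if $t<0$. For $L\ge1$ let $b=\omega^{1/(N-1)}L$ and
\[
u_L(x)=(\omega b)^{-1/N}\min\Big\{b,\ \log_+\frac1{|x-x_0|}\Big\}.
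\]
Then $u_L^{N'}=L$ on the ball of radius $e^{-b}$ about $x_0$. In both cases
\begin{equation}\label{test}
\|\nabla u_L\|_N=1,\qquad\int u_L^q\frac{dx}{|x|^s}\le CL^{-q/N},\qquad|\{u_L^{N'}=L\}|_t\ge ce^{-\alpha^*L}.
\end{equation}
If \eqref{exact} holds with $\alpha$ and $\tilde p\ge0$ in place of $\alpha^*$ and $p$, it follows that $e^{(\alpha-\alpha^*)L}L^{-\tilde p/N'}\le CL^{-p/N'}$. Letting $L\to\infty$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $z=|u|^{N'}$. For $q=N$, \eqref{exact} says that
\begin{equation}\label{exactN}
\int\Theta(z)\frac{dx}{|x|^t}\le C(N)C_tM_s(u)^\theta,\qquad\Theta(z)=\frac{z^{N-1}e^{\alpha^*z}}{1+z^{N-1+\theta}}.
\end{equation}
Let $\eps=\alpha^*-\alpha>0$. Since $\Phi_N(\alpha z)\le C\min\{1,z^{N-1}\}e^{\alpha z}$, we have
\begin{equation}\label{pointw}
\Phi_N(\alpha z)\le C(1+z^\theta)e^{-\eps z}\Theta(z),\qquad z^{N-1}e^{\alpha z}=(1+z^{N-1+\theta})e^{-\eps z}\Theta(z).
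\end{equation}
Maximizing the factors in front of $\Theta$ gives $\mu_{s,t,\alpha}\le C\eps^{-\theta}$ and $\nu_{s,t,\alpha}\le C\eps^{-(N-1+\theta)}$. For $\alpha\ge\alpha^*/2$, the reverse inequalities follow from \eqref{test} with $q=N$ and $L=\alpha^*/\eps$. Both suprema are nondecreasing in $\alpha$, so they are infinite for $\alpha\ge\alpha^*$.
\end{proof}

\begin{remark}
The condition $s\le t$ is necessary. If $t<s<N$, then $\theta>1$. For a bump of fixed height and small radius $\rho$ about a point $x_0\neq0$, the inequality would give $\rho^N\le C\rho^{N\theta}$, which is false.
\end{remark}

\begin{remark}
The critical inequality proved in \cite{NT} for $s\ge0$ now extends to \eqref{range}: the integral $\int\Phi_N(\alpha|u|^{N'})|x|^{-t}dx$ is bounded on $\{\|\nabla u\|_N^N+M_s(u)\le1\}$ if and only if $\alpha\le\alpha^*$. As in \cite{LLZ}, put $m=\min\{M_s(u),\frac12\}$ and apply Theorem \ref{th1} to $(1-m)^{-1/N}u$ with the exponent $(1-m)^{1/(N-1)}\alpha^*$. This bounds the critical integral by $Cm^{-\theta}M_s(u)^\theta\le2C$. Sharpness follows from the functions $(1+C/L)^{-1/N}u_L$.
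\end{remark}

\section{Proof of Theorem \ref{th3}}

We treat the two problems together. Let $h(z)$ be either $\Phi_N(z)/z^{N-1}$ or $e^z$, and put $k(z)=Nh(z)+N'zh'(z)$. Both $h$ and $k$ are power series with positive coefficients, bounded by $C(1+z)e^z$ for $z\ge0$. For $\alpha\ge0$ let
\[
\Psi_\alpha(u)=|u|^Nh(\alpha|u|^{N'}),\qquad J_{t,\alpha}(u)=\int\Psi_\alpha(u)\frac{dx}{|x|^t},\qquad\cR_{s,t,\alpha}(u)=\frac{J_{t,\alpha}(u)}{M_s(u)^\theta},
\]
\[
S(s,t,\alpha)=\sup\{\cR_{s,t,\alpha}(u):u\in X_s\setminus\{0\},\ \|\nabla u\|_N\le1\}.
\]
Then $\mu_{s,t,\alpha}=\alpha^{N-1}S$ for the first choice of $h$, and $\nu_{s,t,\alpha}=S$ for the second. Note that $\Psi_\alpha'(u)=u^{N-1}k(\alpha u^{N'})$ for $u\ge0$.

We allow $\alpha=0$ only when $s<t$. Then $\cR(cu)$ is strictly increasing in $c>0$, so
\begin{equation}\label{sat}
\text{every maximizer satisfies }\|\nabla u\|_N=1.
\end{equation}
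The quotient $\cR$ and the gradient norm are invariant under dilations. A maximizer is called \emph{normalized} if $u\ge0$ and $M_s(u)=1$. We also note that, by Poincar\'e's inequality on $B_2$,
\begin{equation}\label{W1N}
\|u\|_{W^{1,N}(\RN)}\le C(N)\qquad\text{if }s\le0,\ \|\nabla u\|_N\le1,\ M_s(u)\le1.
\end{equation}

The supremum $S$ may be taken over bounded functions with compact support. Indeed, let $\zeta_R$ be a standard cutoff between $B_R$ and $B_{2R}$. Then $\|u\nabla\zeta_R\|_N^N\le CR^{s-N}M_s(u)\to0$. So $c_R\zeta_R\min\{|u|,R\}$ is admissible for suitable $c_R\le1$ tending to $1$, and Fatou's lemma applies. For a bounded function with compact support, $\cR$ is continuous in the parameters. Hence
\begin{equation}\label{lsc}
S\text{ is lower semicontinuous in }(s,t,\alpha),\text{ with values in }(0,\infty].
\end{equation}

We shall use the following facts about weak solutions of equations involving $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. For the first two see \cite{Se}, and for the third \cite{Di,To}.
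\begin{enumerate}
\item[(E1)] If $u\ge0$ and $-\Delta_Nu\le f$ in $B_1$, then $\sup_{B_{1/2}}u\le C\big(\|u\|_{L^N(B_1)}+\|f\|_{L^2(B_1)}^{1/(N-1)}\big)$.
\item[(E2)] If $u\ge0$ and $|\Delta_Nu|\le Cu^{N-1}$ in a ball, then either $u>0$ or $u\equiv0$ there.
\item[(E3)] Bounds for $u$ and $\Delta_Nu$ in $L^\infty(B_1)$ give a bound for $u$ in $C^{1,\gamma}(B_{1/2})$, for some $\gamma>0$.
\end{enumerate}

\begin{lemma}\label{EL}
Let $s\le t\le0$ and $\alpha<\alpha_N$, and let $u$ be a normalized maximizer. Then $u$ is positive and of class $C^1$, and
\begin{equation}\label{eq}
-\Delta_Nu=g(|x|,u),\qquad g(r,u)=r^{-t}u^{N-1}\big(\lambda k(\alpha u^{N'})-Ar^{t-s}\big).
\end{equation}
Here $\lambda=(K-N\theta S)^{-1}>0$, $A=N\theta S\lambda$ and $K=\int u^Nk(\alpha u^{N'})|x|^{-t}dx$.
\end{lemma}

\begin{proof}
Theorem \ref{th1} with a slightly larger exponent shows that $K<\infty$. Since $k(z)\ge Nh(z)$, with strict inequality for $z>0$, we have $K>N\theta S$. Recall that $e^{c|u|^{N'}}$ is locally integrable for every $c$. So for $\varphi\in C_c^\infty(\RN)$ we may differentiate $\cR\big((u+\tau\varphi)/\|\nabla(u+\tau\varphi)\|_N\big)$ at $\tau=0$. The result is
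\[
(K-N\theta S)\int|\nabla u|^{N-2}\nabla u\cdot\nabla\varphi\,dx=\int\Big(\frac{\Psi_\alpha'(u)}{|x|^t}-N\theta S\frac{u^{N-1}}{|x|^s}\Big)\varphi\,dx,
\]
which is \eqref{eq}. Its right side is in $L^2_{\rm loc}$. Now apply (E1), (E3) and (E2) in turn.
\end{proof}

In particular, when $t\le0$ every maximizer has constant sign, since its modulus is locally bounded away from zero. Let
\[
\cP=\{(s,t,\alpha):s<t<N,\ 0\le\alpha<\alpha^*(t)\}.
\]

\begin{lemma}\label{compact}
Let $\pp_n=(s_n,t_n,\alpha_n)\to\pp=(s,t,\alpha)$ in $\cP$. Suppose that $u_n\ge0$, $\|\nabla u_n\|_N\le1$, $M_{s_n}(u_n)=1$ and $S(\pp_n)-J_{t_n,\alpha_n}(u_n)\to0$. Then a subsequence converges almost everywhere to a normalized maximizer $u$ for $\pp$. Along it, $\nabla u_n\to\nabla u$ in $L^N$, $S(\pp_n)\to S(\pp)$, and the integrals $K$ of Lemma \ref{EL} converge to that of $u$. In particular, $S$ is continuous and attained on $\cP$.
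\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $u_n$ is bounded in $W^{1,N}_{\rm loc}$. So a subsequence converges to some $u$, weakly in $W^{1,N}_{\rm loc}$ and almost everywhere, and $\|\nabla u\|_N\le1$, $M_s(u)\le1$. Let $f$ be $h$ or $k$. We claim that
\begin{equation}\label{conv}
\int u_n^Nf(\alpha_nu_n^{N'})\frac{dx}{|x|^{t_n}}\longrightarrow\int u^Nf(\alpha u^{N'})\frac{dx}{|x|^t}.
\end{equation}
Fix $\alpha'\in(\alpha,\alpha^*(t))$. By \eqref{exactN}, the integrals $\int u_n^Ne^{\alpha'u_n^{N'}}|x|^{-t_n}dx$ are bounded for large $n$. So the contribution of $\{u_n>L\}$ tends to zero as $L\to\infty$, uniformly for large $n$. It therefore suffices to prove \eqref{conv} for $\min\{u_n,L\}$ and $\min\{u,L\}$. For these functions the contribution of $\{|x|>R\}$ is at most $C_LR^{s_n-t_n}$, which is uniformly small because $s<t$. On $B_R$ we use dominated convergence. This proves \eqref{conv}.

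By \eqref{lsc} and \eqref{conv},
\[
0<S(\pp)\le\lim S(\pp_n)=J_{t,\alpha}(u)\le S(\pp)M_s(u)^\theta\le S(\pp).
\]
So $u$ is a normalized maximizer. By \eqref{sat}, $\|\nabla u\|_N=1$, and hence the gradients converge strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Part (i) follows from Lemma \ref{compact} if $s<t$, and from Theorem \ref{thC} if $s=t\ge0$.

Let $s=t<0$. By Lemma \ref{PS}, $\cR_{t,t,\alpha}(u)=\cR_{0,0,\alpha}(u^\star)$ and $\|\nabla u^\star\|_N\le\|\nabla u\|_N$. Hence $S(t,t,\alpha)\le S(0,0,\alpha)$. If $u$ is bounded and has compact support, then $\cR_{t,t,\alpha}(u(\cdot-x_0))\to\cR_{0,0,\alpha}(u)$ as $|x_0|\to\infty$. This gives the reverse inequality.

Suppose that $S(t,t,\alpha)$ has a normalized maximizer $u$. It is positive and continuous by Lemma \ref{EL}, so $\|\nabla u^\star\|_N<1$ by Lemma \ref{PS}. But $u^\star$ is a maximizer for $S(0,0,\alpha)$, which contradicts \eqref{sat}.
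\end{proof}

\section{Proof of Theorem \ref{th4}}

We use the coordinates \eqref{coord}, and put $s_0=N-N/\theta$. Under \eqref{change} we have $|x|^{t-s}=|y|^{-s_0}$. Since $\kappa\alpha=\beta\alpha_N$, \eqref{ident} gives
\[
M_s(u)=\kappa^NM_{s_0}(v),\qquad J_{t,\alpha}(u)=\kappa^NJ_{0,\beta\alpha_N}(v).
\]
Therefore $S(s,t,\alpha)=\kappa^{N(1-\theta)}T(\kappa)$, where
\begin{equation}\label{T}
T(\kappa)=T(\kappa,\theta,\beta)=\sup\{\cR_{s_0,0,\beta\alpha_N}(v):v\in X_{s_0}\setminus\{0\},\ D_\kappa(v)\le1\}.
\end{equation}
Maximizers correspond to maximizers, and radial functions to radial functions. For $0<\theta<1$ and $0\le\beta<1$ we define
\[
\ks(\theta,\beta)=\inf\{\kappa>0:T(\kappa)=T(1)\}\in[0,1].
\]

\begin{lemma}\label{thr}
Assertion {\rm(i)} of Theorem \ref{th4} holds at every point of $\cP$. Nonnegative radial maximizers are nonincreasing. Moreover, $\ks(\theta,0)=0$, and $\ks(\theta,\beta)>\beta$ if $\beta>0$.
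\end{lemma}

\begin{proof}
Let $\kappa=1$. The weight $|y|^{-s_0}$ is strictly increasing, so Schwarz rearrangement strictly decreases $M_{s_0}(v)$ unless $|v|=v^*$. It preserves $J_{0,\beta\alpha_N}$ and does not increase $D_1$. So up to sign, all maximizers for $T(1)$ are radial and nonincreasing.

On radial functions $D_\kappa$ does not depend on $\kappa$. Hence, for every $\kappa$, the supremum in \eqref{T} over radial functions is $T(1)$, and it is attained. Thus $T(\kappa)\ge T(1)$, with equality if and only if there is a radial maximizer. Such a maximizer is also one for $T(1)$, so it is monotone.

Suppose that $T(\kappa_0)=T(1)$ and $\kappa>\kappa_0$. Since $D_{\kappa_0}\le D_\kappa$, we get $T(\kappa)=T(1)$, and a maximizer $v$ for $T(\kappa)$ is one for $T(\kappa_0)$. By \eqref{sat}, $D_{\kappa_0}(v)=1=D_\kappa(v)$, so $v$ is radial. This settles the case $\kappa>\ks$. If $\kappa<\ks$, then $T(\kappa)>T(1)$, and no maximizer is radial. If $\ks>0$, then $T(\ks)=T(1)$ by \eqref{lsc}.

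For $0<\kappa\le\beta$ we have $T(\kappa)=\infty$ by Theorem \ref{th1}. Hence $\ks>\beta$ when $\beta>0$. If $\beta=0$, replace $v$ by the radial function $\big(\omega^{-1}\int_{\Sp}|v(r\xi)|^Nd\xi\big)^{1/N}$. This preserves $\cR_{s_0,0,0}$, and by H\"older's inequality it does not increase $D_\kappa$. So $T(\kappa)=T(1)$ for all $\kappa>0$.
\end{proof}

The main step is to show that symmetry survives small changes of the parameters.

\begin{proposition}\label{open}
Let $\pp=(s,t,\alpha)\in\cP$. Assume either that $t=0$, or that $t<0$ and $\kappa>\ks(\theta,\beta)$. Then every maximizer is radial at all points $(s',t',\alpha')\in\cP$ with $t'\le0$ which are sufficiently close to $\pp$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\pp_n\to\pp$ with $t_n\le0$, and normalized maximizers $u_n$ for $\pp_n$ which are not radial. They solve \eqref{eq} with right sides $g_n$ and constants $\lambda_n,A_n$. By Lemma \ref{compact} we may assume that $u_n$ converges to a normalized maximizer $U$ for $\pp$, that $\nabla u_n\to\nabla U$ in $L^N$, and that $\lambda_n\to\lambda$ and $A_n\to A$. By Lemma \ref{thr} and its proof, $U=U(r)$ is radial and nonincreasing. Below, $n$ is large and constants do not depend on $n$.

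\smallskip\noindent\emph{Step 1: uniform estimates.}
Since $\nabla u_n$ converges in $L^N$, the integral of $|\nabla u_n|^N$ over a ball tends to zero with the radius, uniformly in $n$ and in the center. Apply Trudinger's inequality to $u_n$ minus its mean on small balls, and bound the means by \eqref{W1N}. This gives
\[
\sup_{n,\,x_0}\int_{B_1(x_0)}e^{cu_n^{N'}}dx<\infty\qquad\text{for every }c>0.
\]
Where $g_n(|x|,u_n)>0$ we have $|x|^{t_n-s_n}<\lambda_nk(\alpha_nu_n^{N'})/A_n$. As $t_n\le0$ and $t_n-s_n\to t-s>0$, it follows that $g_n(|x|,u_n)\le C\exp(Cu_n^{N'})$ on all of $\RN$. By (E1), $0<u_n\le L$ for some constant $L$. By (E3), $u_n\to U$ in $C^1_{\rm loc}(\RN)$.

By the formula for $g_n$, we can fix $R>1$ such that
\begin{equation}\label{mono}
g_n(r,\cdot)\text{ is nonincreasing on }[0,L]\text{ for all }r\ge R.
\end{equation}
In particular $-\Delta_Nu_n\le0$ outside $B_R$. Then (E1) and \eqref{W1N} show that $u_n(x)\to0$ as $|x|\to\infty$.

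\smallskip\noindent\emph{Step 2: the limit.}
Put $z=-U'\ge0$. By \eqref{eq},
\[
(rz(r))^{N-1}=\int_0^rg(\rho,U(\rho))\rho^{N-1}d\rho.
\]
The factor $\lambda k(\alpha U^{N'})-Ar^{t-s}$ decreases strictly from a positive value to $-\infty$. So the nonnegative function $rz$ first increases strictly and then decreases strictly. Consequently
\begin{equation}\label{z}
0<z(r)\le C/r\qquad\text{for all }r>0,
\end{equation}
and $U$ is smooth away from the origin.

\smallskip\noindent\emph{Step 3: strict stability.}
Let $\mathcal T$ be the set of $\varphi\in C_c^\infty(\RN\setminus\{0\})$ which have mean zero on every sphere about the origin. Put
\[
Q_\eps(\varphi)=\int_{\RN}\Big\{z^{N-2}\Big((N-1)|\partial_r\varphi|^2+\frac{\eps^2}{r^2}|\nabla_{\Sp}\varphi|^2\Big)-g_u(r,U)\varphi^2\Big\}dx.
\]
We claim that there is a continuous function $W>0$ on $(0,\infty)$ such that
\begin{equation}\label{stab}
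Q_1(\varphi)\ge\int_{\RN}W(r)\varphi^2dx\qquad\text{for all }\varphi\in\mathcal T.
\end{equation}
Recall that $\int_{\Sp}|\nabla_{\Sp}\varphi|^2\ge(N-1)\int_{\Sp}\varphi^2$ on each sphere.

Suppose first that $t=0$. Differentiating $(z^{N-1})'+\frac{N-1}rz^{N-1}=g(r,U)$ gives
\[
-\frac{N-1}{r^{N-1}}\big(r^{N-1}z^{N-2}z'\big)'+\frac{N-1}{r^2}z^{N-1}-g_u(r,U)z=A|s|r^{-s-1}U^{N-1}.
\]
Multiply by $\varphi^2/z$, integrate over $\RN$, and use $z'\,\partial_r(\varphi^2/z)\le|\partial_r\varphi|^2$. We obtain \eqref{stab} with $W=A|s|r^{-s-1}U^{N-1}/z$.

Suppose next that $\kappa>\ks$, and choose $\eps<1$ with $\eps\kappa>\ks$. Then $T(\eps\kappa)=T(\kappa)$. By \eqref{ident}, $U$ maximizes $\cR_{s,t,\alpha}$ even under the weaker constraint $D_\eps\le1$. For $\varphi\in\mathcal T$, let $u_\tau=(U+\tau\varphi)/D_\eps(U+\tau\varphi)^{1/N}$, and let $B$ be the gradient part of $Q_\eps(\varphi)$. All terms of first order in $\tau$ vanish, because $\varphi$ has mean zero on spheres. Up to $o(\tau^2)$,
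\begin{align*}
D_\eps(U+\tau\varphi)&=1+\tfrac{\tau^2}2NB,\\
J_{t,\alpha}(u_\tau)&=S+\tfrac{\tau^2}2\Big(\int\Psi_\alpha''(U)\varphi^2|x|^{-t}dx-KB\Big),\\
M_s(u_\tau)&=1+\tfrac{\tau^2}2\Big(N(N-1)\int U^{N-2}\varphi^2|x|^{-s}dx-NB\Big).
\end{align*}
Hence $\cR_{s,t,\alpha}(u_\tau)=S-\frac{\tau^2}{2\lambda}Q_\eps(\varphi)+o(\tau^2)$, and so $Q_\eps(\varphi)\ge0$. This gives \eqref{stab} with $W=(1-\eps^2)(N-1)z^{N-2}r^{-2}$.

\smallskip\noindent\emph{Step 4: the asymmetry is visible on a fixed annulus.}
Choose orthogonal maps $O_n$ such that $\tilde u_n=u_n\circ O_n$ differs from $u_n$. Both functions solve the same equation. Put $w_n=u_n-\tilde u_n$ and $\delta_n=\max|w_n|>0$. We claim that for some $\rho\in(0,1)$ independent of $n$,
\begin{equation}\label{ann}
\max_{\rho\le|x|\le R}|w_n|\ge\delta_n/2.
\end{equation}

Let $b>\max_{\partial B_R}|w_n|$. The function $(w_n-b)_+\mathbf 1_{\{|x|>R\}}$ has compact support by Step 1. Test the difference of the two equations with it. By \eqref{mono} and the strict monotonicity of $\xi\mapsto|\xi|^{N-2}\xi$, it vanishes. The same applies to $-w_n$. Hence
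\begin{equation}\label{outer}
|w_n|\le\max_{\partial B_R}|w_n|\qquad\text{outside }B_R.
\end{equation}

Next, there are $\rho_0\in(0,1)$ and $c>0$ with the following properties. We have $u_n\ge c$ on $B_{\rho_0}$. For $0<r\le\rho_0$, the functions $r^{t_n}g_n(r,\cdot)$ are uniformly Lipschitz on $[c,L]$ and bounded below there by a positive constant. Therefore, for some $C_0$,
\[
0\le g_n(|x|,u_n)\le(1+C_0\delta_n)\,g_n(|x|,\tilde u_n)\qquad\text{in }B_{\rho_0}.
\]
By Step 1 we can fix $\rho\le\rho_0$ with $C_0\operatorname{osc}_{B_\rho}u_n\le\frac12$. Consider
\[
Z=\tilde u_n+C_0\delta_n\big(\tilde u_n-\inf_{B_\rho}\tilde u_n\big)+\max_{\partial B_\rho}|w_n|.
\]
Then $Z\ge u_n$ on $\partial B_\rho$, and in $B_\rho$
\[
-\Delta_NZ=(1+C_0\delta_n)^{N-1}g_n(|x|,\tilde u_n)\ge-\Delta_Nu_n.
\]
The weak comparison principle gives $u_n\le Z$ in $B_\rho$. Exchanging $u_n$ and $\tilde u_n$ as well, we find
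\[
|w_n|\le\tfrac12\delta_n+\max_{\partial B_\rho}|w_n|\qquad\text{in }B_\rho.
\]
Together with \eqref{outer}, this proves \eqref{ann}.

\smallskip\noindent\emph{Step 5: the contradiction.}
Let $\mathbf a(\xi)=|\xi|^{N-2}\xi$. The function $\phi_n=w_n/\delta_n$ satisfies $|\phi_n|\le1$ and $-\operatorname{div}(\mathcal A_n\nabla\phi_n)=b_n\phi_n$, where
\[
\mathcal A_n=\int_0^1D\mathbf a(\nabla\tilde u_n+\tau\nabla w_n)\,d\tau,\qquad b_n=\int_0^1\partial_ug_n(|x|,\tilde u_n+\tau w_n)\,d\tau.
\]
Both $u_n$ and $\tilde u_n$ tend to $U$ in $C^1_{\rm loc}$. So, locally uniformly in $\RN\setminus\{0\}$,
\[
\mathcal A_n\to\mathcal A=z^{N-2}\Big(\mathrm{Id}+(N-2)\frac{x\otimes x}{|x|^2}\Big),\qquad b_n\to g_u(r,U).
\]
By \eqref{z}, the equations are uniformly elliptic on each compact subset of $\RN\setminus\{0\}$ for large $n$. By the Caccioppoli and De Giorgi estimates, a subsequence of $\phi_n$ converges locally uniformly and weakly in $W^{1,2}_{\rm loc}(\RN\setminus\{0\})$. The limit $\phi$ solves $-\operatorname{div}(\mathcal A\nabla\phi)=g_u(r,U)\phi$, and is therefore smooth in $\RN\setminus\{0\}$. It satisfies $|\phi|\le1$, has mean zero on spheres, and is not identically zero, by \eqref{ann}.

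Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, and let $\chi_j(r)=\chi(j^{-1}\log r)$. Then $\chi_j\phi\in\mathcal T$. Testing the equation with $\chi_j^2\phi$, and using \eqref{stab} and \eqref{z}, we get
\[
\int W\chi_j^2\phi^2dx\le Q_1(\chi_j\phi)=(N-1)\int z^{N-2}\chi_j'^2\phi^2dx\le C\int_0^\infty\chi_j'(r)^2\,r\,dr\le\frac Cj.
\]
By Fatou's lemma $\phi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Part (i) and the relations $\ks(\theta,0)=0$ and $\ks>\beta$ are in Lemma \ref{thr}. By Proposition \ref{open} with $t=0$, the maximizers, which exist by Lemma \ref{compact}, are radial for $\kappa$ slightly less than $1$. Hence $\ks<1$.

\smallskip\noindent\emph{Continuity.}
If $\ks(\theta,\beta)<\kappa<1$, then Proposition \ref{open} shows that $\ks\le\kappa$ near $(\theta,\beta)$. If $0<\kappa<\ks(\theta,\beta)$, then $T(\kappa,\theta,\beta)>T(1,\theta,\beta)$. The left side is lower semicontinuous by \eqref{lsc}, and the right side is continuous by Lemma \ref{compact}. So the inequality persists, and $\ks\ge\kappa$ near $(\theta,\beta)$.

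\smallskip\noindent\emph{The limit $\theta\to1$.}
Fix $0<\beta<\kappa<1$. This fixes $t<0$ and $\alpha=\beta\alpha_N/\kappa$. By \eqref{lsc} and Theorem \ref{th3},
\[
\liminf_{\theta\to1}T(\kappa,\theta,\beta)\ge S(t,t,\alpha)=S(0,0,\beta\alpha_N/\kappa)>S(0,0,\beta\alpha_N).
\]
The last inequality is strict because $S(0,0,\beta\alpha_N)$ is attained. On the other hand, let $\|\nabla v\|_N\le1$ and $M_{s_0}(v)=1$. By \eqref{W1N}, $v$ is bounded in $L^{2N}$. Splitting $\RN$ at any radius $\rho$, we obtain
\[
J_{0,\beta\alpha_N}(v)\le S(0,0,\beta\alpha_N)\|v\|_N^N\le S(0,0,\beta\alpha_N)\big(C(N)\rho^{N/2}+\rho^{s_0}\big).
\]
Let $\theta\to1$, so that $s_0\to0$, and then let $\rho\to0$. This gives $\limsup_{\theta\to1}T(1,\theta,\beta)\le S(0,0,\beta\alpha_N)$. Thus $\ks(\theta,\beta)>\kappa$ for $\theta$ near $1$, and (ii) is proved.

\smallskip\noindent\emph{Proof of {\rm(iii)}.}
Fix $\theta$; constants now depend on $N$ and $\theta$. We may assume that $\eps=1-\beta$ is small. Let $v$ be a normalized maximizer for $T(1)$. Put $m=\theta$ for the problem $\mu$, and $m=N-1+\theta$ for the problem $\nu$. By Theorem \ref{th1}, $J_{0,\beta\alpha_N}(v)\ge c\eps^{-m}$. By \eqref{exactN} and \eqref{pointw}, for $c_1\ge\eps$,
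\[
\int_{\{v^{N'}\le c_1/\eps\}}\Psi_{\beta\alpha_N}(v)\,dy\le C(c_1/\eps)^m,\qquad|\{v^{N'}>c_1/\eps\}|\le Ce^{-\alpha_Nc_1/(2\eps)}.
\]
Fix $c_1$ so small that the first integral is at most half of $J_{0,\beta\alpha_N}(v)$. The set $\{v^{N'}>c_1/\eps\}$ is a centered ball.

Now take $\kappa=\ks(\theta,\beta)\in(\beta,1)$, with the corresponding $s<t<0$ and $\alpha$. Let $u$ be related to $v$ by \eqref{change}. Then $u$ is a radial maximizer with $M_s(u)=\kappa^N$. At least half of $J_{t,\alpha}(u)$ comes from a ball $B_\ell$ with $\ell=e^{-c/\eps}$.

We compare $u$ with $u(\cdot-x_0)$, where $|x_0|=3\ell$. On $B_\ell$ we have $|x+x_0|\ge2|x|$. The mean of $|x+x_0|^{|t|}$ over any sphere $\{|x|=r\}$ is a radial subharmonic function of $x_0$, so it is at least $r^{|t|}$. Hence
\[
J_{t,\alpha}(u(\cdot-x_0))\ge\frac{1+2^{|t|}}2J_{t,\alpha}(u)\ge\Big(1+\frac{\log2}2|t|\Big)J_{t,\alpha}(u).
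\]
Since $|s_0|\le|s|\le2N/\theta$, we have $|x+x_0|^{|s|}\le|x|^{|s|}+C\ell^\gamma(1+|x|^{|s|})$ with $\gamma=\min\{1,|s_0|\}$. Together with \eqref{W1N}, this gives
\[
M_s(u(\cdot-x_0))\le(1+C\ell^\gamma)M_s(u).
\]
As $u$ is a maximizer, we must have $|t|\le C\ell^\gamma$. Finally $1-\ks=|t|/(N-t)\le|t|$, which proves (iii).
\end{proof}

\end{document}
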